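\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\chiStable}{\chi_{\mathrm{stable}}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Stable Coloring of Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every vertex of a graph has its own ranking of the colors. A proper coloring is \emph{stable} if envy between neighbors never runs around a cycle, and the \emph{stable chromatic number} $\chiStable(G)$ is the number of colors needed for a stable coloring under the worst rankings. Koana, Oh, and Yoneda proved that $\chiStable(G)$ is $O(\log n)$ for $n$-vertex graphs of bounded treewidth and $O(\log^2 n)$ for planar graphs, and they left the planar case open.
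We show that the answer for planar graphs is $\Theta(\log n)$. More generally, $h^{O(1)}\log n$ colors suffice for every $K_h$-minor-free graph, and $O(\log n)$ colors suffice in every class that excludes a topological minor.
We also show that graphs of maximum degree $\Delta$ can require $2^{\Omega(\sqrt\Delta)}$ colors, where only linear lower bounds were known.
Finally, we reduce the time for finding a minimum stable coloring of a graph of treewidth $t$ from $2^{O(t^2)}n^{O(1)}$ to $2^{O(t\log t)}n^{O(1)}$.
\end{abstract}

\section{Introduction}
When a coloring distributes resources among agents, the agents usually care which resource they get. \citet{koy} proposed stable coloring as a model of this situation. Neighbors must receive distinct colors, and no cycle of neighbors may be able to gain by passing their colors along.

As an example, think of a regulator that gives one radio channel to each region of a map, with different channels for bordering regions. Terrain and equipment lead the regional operators to rank the channels differently. If two neighboring operators each like the other's channel better, they will be tempted to swap, and the swap may cause interference with a third region. Four channels are enough when the operators are indifferent. Stability costs more: \citet{koy} showed that some maps with $n$ regions need $\Omega(\log n)$ channels and that $O(\log^2 n)$ always suffice. They obtained a tight logarithmic bound for graphs of bounded treewidth.

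This leads to two questions. Which of the two planar bounds is the right one? And how far beyond bounded treewidth does the logarithmic bound extend?

\paragraph{Our Contributions}
In Section~\ref{sec:bounds}, we prove that $O(\log n)$ colors suffice for planar graphs (Theorem~\ref{thm:planar}). This answers the open question of \citet{koy} up to a constant factor. Our main result extends the bound to all proper minor-closed classes: every $K_h$-minor-free graph satisfies
\[
\chiStable(G)\le h^{O(1)}\log n
\]
(Theorem~\ref{thm:minor}). The logarithmic bound also holds for graphs with no subdivision of $K_h$ (Theorem~\ref{thm:topminor}). These include the graphs of bounded treewidth, the planar graphs, and the graphs of bounded degree, which \citet{koy} treated separately. In each case we construct an acyclic orientation in which every vertex reaches only $O(\log n)$ vertices.

In the other direction, we show that $\chiStable$ is not bounded by any polynomial in the maximum degree (Theorem~\ref{thm:degree}). It follows that the polynomial dependence on $h$ cannot be carried over from minors to subdivisions. Table~\ref{tab:summary} collects the bounds.

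In Section~\ref{sec:algorithms}, we give a faster algorithm, parameterized by treewidth, for minimizing the number of colors under a given profile.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Graph Class & \multicolumn{2}{c}{\citet{koy}} & This Paper\\
\cmidrule(lr){2-3}
 & Lower Bound & Upper Bound & \\
\midrule
Planar & $\Omega(\log n)$ & $O(\log^2 n)$ & $O(\log n)$\\
No $K_h$ minor & $\Omega(\log n)$ & -- & at most $h^{O(1)}\log n$\\
No $K_h$ subdivision & $\Omega(\log n)$ & -- & at most $2^{O(h^4)}\log n$\\
Maximum degree $\Delta$ & $\Omega(\Delta)$ & $2^\Delta$ & at least $2^{\Omega(\sqrt\Delta)}$\\
\bottomrule
\end{tabular}
\caption{The largest value of $\chiStable$ in each class, for $h\ge3$. The logarithmic lower bounds come from trees. A dash marks a class that was not treated.}
\label{tab:summary}
\end{table}

\paragraph{Related Work}
We build directly on \citet{koy}, whose bounds are the best earlier ones known to us. From their paper we take the model, the reduction to acyclic orientations, and the idea of directing edges toward a balanced separator. Their planar bound uses the product structure theorem and pays a logarithm for each of the two factors. Our proof uses geometry instead. On complete graphs, the model is the house allocation problem of \citet{shapley}.

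Orientations with small reachable sets were studied by \citet{even} for local algorithms, and by \citet{hakimi}, who minimize the total number of reachable pairs.

Circle packings were used for separators by \citet{miller}. Closer to our work, \citet{nederlof} order the vertices of a planar graph by radius to bound generalized coloring numbers. That order is our starting point, but it can leave linearly many vertices reachable. The functions with which we correct it resemble the local feature size of \citet{ruppert}, and our clusters play a role similar to the shrinking steps of \citet{arya}. The form of our weighted bound is borrowed from biased search trees \citep{bent}.

\section{Preliminaries}
Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. Graphs are finite and simple unless we say otherwise, and $G=(V,E)$ has $n$ vertices. In bounds involving $\log n$ we assume $n\ge2$. For a function $w$ on $V$, we put $w(S)=\sum_{v\in S}w(v)$.

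A \emph{preference profile} gives each vertex $v$ a strict linear order $\succ_v$ on the positive integers. A \emph{$k$-coloring} is a map $\phi\colon V\to[k]$ that gives adjacent vertices different values. Under $\phi$, a vertex $u$ \emph{envies} a neighbor $v$ if $\phi(v)\succ_u\phi(u)$. The coloring is \emph{stable} if the envy relation has no directed cycle, where cycles of length two count. The least $k$ for which every profile has a stable $k$-coloring is $\chiStable(G)$.

For an orientation $D$ of $G$, let $R_D(v)$ consist of $v$ and all vertices reachable from $v$ by directed paths. Let $\reach(G)$ be the least value of $\max_v|R_D(v)|$ over acyclic orientations $D$. We use the following results, which are Theorem~3.1, the proof of Theorem~3.8, Theorem~3.10, and Corollary~3.12 of the cited paper.

\begin{theorem}[\citealp{koy}]\label{thm:koy}
The following statements hold.
\begin{enumerate}
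\item[(a)] $\chiStable(G)\le\reach(G)$ for every graph $G$.
\item[(b)] If $G$ has maximum degree $\Delta$, then $\reach(G)\le2^\Delta$.
\item[(c)] If $G$ has treewidth $t$, then $\chiStable(G)\le(t+1)\log(4n)$.
\item[(d)] For every $n$, some $n$-vertex tree has stable chromatic number $\Omega(\log n)$.
\end{enumerate}
\end{theorem}

We denote the bags of a tree decomposition with tree $T$ by $V_x$, for $x\in V(T)$. Its \emph{adhesion} is the largest value of $|V_x\cap V_y|$ over $xy\in E(T)$. The \emph{torso} at $x$ arises from $G[V_x]$ by turning $V_x\cap V_y$ into a clique for each neighbor $y$ of $x$.

We write $B(x,r)$ for the closed Euclidean ball with center $x$ and radius $r\ge0$. By the usual volume argument, a ball of radius $Kr$ in $\R^d$ with $K\ge1$ can be covered by at most $(3K)^d$ balls of radius $r$.

\begin{theorem}[\citealp{koebe}]\label{thm:koebe}
The vertices of a plane graph can be represented by closed discs with disjoint interiors so that adjacent vertices have tangent discs. Moreover, the points where the disc of $v$ touches the discs of its neighbors occur in the cyclic order of the edges at $v$.
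\end{theorem}

The second sentence follows by packing a triangulation that extends the drawing, since a triangulation has a unique embedding in the sphere.

\section{Bounds on the Stable Chromatic Number}\label{sec:bounds}
Sections~\ref{sec:biased} and~\ref{sec:density} develop two general tools: a weighted form of reachability that survives gluing along small separators, and a geometric condition that implies it. Sections~\ref{sec:planar} and~\ref{sec:minor} apply them to planar graphs and to graphs with an excluded minor or subdivision. Section~\ref{sec:degree} contains the lower bound.

\subsection{Upper Bound via Weighted Reachability}\label{sec:biased}
Let $c\ge1$. We call $G$ \emph{$c$-biased} if, for every $w\colon V\to\R_{>0}$, there is an acyclic orientation $D$ with
\[
|R_D(v)|\le c\log\frac{2w(V)}{w(v)}\qquad\text{for all }v\in V.
\]
The logarithm is at least $1$, so every graph $G$ is $\reach(G)$-biased. Conversely, unit weights and Theorem~\ref{thm:koy}(a) show that a $c$-biased graph satisfies
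\begin{equation}\label{eq:biased}
\chiStable(G)\le\reach(G)\le c\log(2n).
\end{equation}

\begin{lemma}\label{lem:basic}
Subgraphs of $c$-biased graphs are $c$-biased. If $G-A$ is $c$-biased, then $G$ is $(c+|A|)$-biased.
\end{lemma}
\begin{proof}
Given weights on a subgraph, give all other vertices weight $1/j$. There are finitely many orientations, so one of them works for infinitely many $j$. Restrict it to the subgraph and let $j\to\infty$.
For the second statement, take the orientation of $G-A$ for the restricted weights, orient $G[A]$ acyclically, and direct the remaining edges into $A$.
\end{proof}

The next lemma is a weighted version of the separator recursion of \citet{koy}. Because of the weights, the costs of the recursion levels telescope, even when the bags are large.

\begin{lemma}\label{lem:glue}
Suppose that $G$ has a tree decomposition of adhesion at most $a$, where $a\ge1$, in which every bag induces a $c$-biased graph. Then $G$ is $c'$-biased for $c'=ac\log(4a)$.
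\end{lemma}
\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:basic}, the hypothesis passes to induced subgraphs. Scale the weights so that $w(V)=1$.

Let $x$ be a node of the tree $T$, and let $C$ be a component of $G-V_x$. The bags that meet $C$ all lie in one component of $T-x$. If $y$ is the neighbor of $x$ in that component, then the neighborhood $N(C)$ is contained in $V_x\cap V_y$. Hence $|N(C)|\le a$.

We can choose $x$ so that every such component has weight at most $1/2$. Otherwise, let each node point toward its component of weight more than $1/2$. Some two adjacent nodes then point at each other. Their two components are disjoint, which is impossible.

For $u\in V_x$, put $w'(u)=w(u)+\sum_{C:\,u\in N(C)}w(C)$. Then $w'(V_x)\le a$. Orient $G[V_x]$ for the weights $w'$, orient each component $C$ by induction, and direct all other edges into $V_x$. The result is acyclic. A vertex $v\in V_x$ reaches at most $c\log(2a/w(v))\le c'\log(2/w(v))$ vertices. A directed path from a vertex $v\in C$ can enter $V_x$ only at a vertex $u\in N(C)$, and $w'(u)\ge w(C)$. Since $\log(1/w(C))\ge1$, the vertex $v$ reaches at most
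\[
c'\log\frac{2w(C)}{w(v)}+ac\log\frac{2a}{w(C)}
\le c'\log\frac{2w(C)}{w(v)}+c'\log\frac1{w(C)}
=c'\log\frac2{w(v)}
\]
vertices.
\end{proof}

\subsection{Upper Bound via Low Density}\label{sec:density}
Let $\rho$ be a positive integer. A \emph{representation of density $\rho$} of $G$ in $\R^d$ assigns to each vertex $v$ a compact set $X_v\subseteq\R^d$ of diameter $r_v>0$, subject to two conditions:
\begin{itemize}
\item $X_u\cap X_v\ne\emptyset$ whenever $uv\in E$;
\item for every $r>0$, each ball of radius $r$ meets $X_v$ for at most $\rho$ vertices $v$ with $r_v\ge r$.
\end{itemize}
This is the usual notion of low density in computational geometry; see \citet{harpeled}.

It is natural to direct edges from small sets to much larger ones. A vertex then reaches a bounded number of sets at each scale, but there may be linearly many scales. We therefore measure a set against local length scales $f_0,f_1,\dots$, which shrink faster where the weight is concentrated. This leaves logarithmically many levels. The sets at the skipped scales form clusters of bounded pathwidth, and we orient these with Lemma~\ref{lem:glue}. A single cluster can cost a logarithm, but we choose the weights so that the costs of successive levels telescope.

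\begin{theorem}\label{thm:density}
A graph with a representation of density $\rho$ in $\R^d$ is $(2\rho)^{O(d)}$-biased.
\end{theorem}
\begin{proof}
Put $\eps=1/(600\rho)$, $b=\rho(3/\eps^2)^d$, and $b'=b^2\log(4b)$. Covering a ball by smaller balls gives, for every $r>0$:
\begin{equation}\label{eq:pack}
\text{a ball of radius at most $r/\eps^2$ meets $X_u$ for at most $b$ vertices $u$ with $r_u\ge r$.}
\end{equation}
Fix a point $x_v\in X_v$ for each $v$. The ball $B(x_v,r_v)$ contains $X_v$, so $v$ has fewer than $\rho$ neighbors $u$ with $r_u\ge r_v$. Greedy coloring in order of nonincreasing diameter therefore gives a $\rho$-coloring $\psi$ of $G$.

Let weights $w$ with $w(V)=1$ be given. For $Y\subseteq\R^d$, put $\mu(Y)=\sum_{v:\,x_v\in Y}w(v)$.

\medskip\noindent\emph{Step 1: Levels.}
Let $f_0$ be a constant function on $\R^d$ with value greater than $\max_v r_v/\eps$. For $i\ge1$, define
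\[
g_i(x)=\min\{r\ge0:\mu(B(x,r))>2^{-i}\},\qquad
f_i(x)=\min\{f_{i-1}(x)/2,\ g_i(x)\}.
\]
Since $B(x,r)\subseteq B(y,r+|x-y|)$, each $g_i$ is $1$-Lipschitz, and hence so is each $f_i$. Moreover, for all $i\ge0$,
\begin{equation}\label{eq:light}
\mu(B(x,r))\le2^{-i}\quad\text{whenever } r<f_i(x).
\end{equation}
The \emph{level} $\ell(v)$ of $v$ is the least $i$ with $\eps f_i(x_v)\le r_v$. If $2^{-i}<w(v)$, then $f_i(x_v)=0$. Thus
\begin{equation}\label{eq:levels}
1\le\ell(v)\le\log(2/w(v)).
\end{equation}
A vertex $v$ of level $i$ satisfies
\begin{equation}\label{eq:size}
\eps f_i(x_v)\le r_v<\eps f_{i-1}(x_v).
\end{equation}
We call it \emph{small} if $r_v<\eps^2f_{i-1}(x_v)$, and \emph{large} otherwise.

\medskip\noindent\emph{Step 2: Clusters.}
Fix $i\ge1$ and write $f=f_{i-1}$. In this step all vertices are small and have level $i$. Put $B_v=B(x_v,3r_v/\eps)$. This ball contains $X_v$ and has radius less than $3\eps f(x_v)$. We have $f_i(x_v)\le r_v/\eps<f(x_v)/2$, so $g_i(x_v)=f_i(x_v)\le r_v/\eps$. Hence $\mu(B_v)>2^{-i}$.

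Write $u\sim v$ if $B_u$ meets $B_v$. In that case,
\[
|x_u-x_v|\le3\eps\bigl(f(x_u)+f(x_v)\bigr)\le6\eps f(x_v)+3\eps|x_u-x_v|.
\]
This gives $|x_u-x_v|\le7\eps f(x_v)$, so the radius of $B_u$ is at most $4\eps f(x_v)$. Therefore $B_u\subseteq B(x_v,11\eps f(x_v))$. By \eqref{eq:light}, the latter ball has measure at most $2\cdot2^{-i}$. If also $u'\sim v$, then $B_u$ and $B_{u'}$ both lie in this ball and both have measure greater than $2^{-i}$, so they meet. Thus $\sim$ is an equivalence relation, and we call its classes \emph{clusters}. Adjacent small vertices of level $i$ lie in the same cluster. For a cluster $C$, we have shown that
\begin{equation}\label{eq:cluster}
U_C:=\bigcup_{u\in C}B_u\subseteq B\bigl(x_v,11\eps f_{i-1}(x_v)\bigr)\qquad\text{for every }v\in C.
\end{equation}

We claim that $G[C]$ is $b'$-biased. List $C$ as $v_1,\dots,v_m$ in order of nondecreasing diameter. Let the $j$th bag consist of $v_j$ and all later vertices that have a neighbor among $v_1,\dots,v_j$. These bags form a path decomposition of $G[C]$. Put $r=r_{v_j}$. For $j'\le j$, the ball $B_{v_{j'}}$ meets $B_{v_j}$ and is no larger, so $X_{v_{j'}}\subseteq B(x_{v_j},9r/\eps)$. The set of every vertex in the $j$th bag therefore meets this ball and has diameter at least $r$. By \eqref{eq:pack}, each bag has at most $b$ vertices. Lemma~\ref{lem:glue} with $a=c=b$ proves the claim.

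\medskip\noindent\emph{Step 3: The orientation.}
For $y\in\R^d$, let $E_i(y)$ be the set of vertices $u$ of level $i$ with $\dist(y,X_u)\le f_i(y)/2$. For $u\in E_i(y)$, we have $|y-x_u|\le f_i(y)/2+r_u$. With \eqref{eq:size}, this gives $f_i(y)\le r_u/\eps+f_i(y)/2+r_u$, and so
\begin{equation}\label{eq:near}
|y-x_u|\le f_i(y)/2+r_u\le3r_u/\eps.
\end{equation}
Applying \eqref{eq:near} to a member of $E_i(y)$ of least diameter, and then \eqref{eq:pack} to $B(y,f_i(y)/2)$, we obtain $|E_i(y)|\le b$.

For a small vertex $u$ of level $i$, define
\[
\omega(u)=\mu(\{y:u\in E_i(y)\}).
\]
This is positive because $u\in E_i(x_u)$. By \eqref{eq:near}, all points counted in $\omega(u)$ lie in $B_u$. Each point is counted for at most $b$ vertices of level $i$. Hence every cluster satisfies
\begin{equation}\label{eq:omega}
\omega(C)\le b\,\mu(U_C).
\end{equation}

We now define $D$. An edge between different levels is directed toward the lower level. Within a level, we use three rules:
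\begin{itemize}
\item each cluster is oriented according to Step~2 for the weights $\omega$;
\item an edge between a small and a large vertex is directed toward the large one;
\item an edge between two large vertices is directed toward the smaller value of $\psi$.
\end{itemize}
This orientation is acyclic. On a directed path, the vertices of any one level are consecutive. They consist of zero or more small vertices from a single cluster, followed by at most $\rho$ large vertices.

\medskip\noindent\emph{Step 4: Directed paths stay close to their start.}
Fix a vertex $v$, and put $x=x_v$ and $A_i=B(x,f_i(x)/10)$. These balls are nested, and $\mu(A_i)\ge w(v)$. Let $P$ be a directed path starting at $v$. We prove the following for each level $i$ that occurs on $P$, in decreasing order of $i$.
\begin{enumerate}
\item[(i)] If $u$ is the first vertex of level $i$ on $P$, then $X_u$ meets $A_i$. If this $u$ belongs to a cluster $C$, then $U_C\subseteq A_{i-1}$.
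\item[(ii)] Every vertex $z$ of level $i$ on $P$ satisfies $X_z\subseteq A_{i-1}$.
\end{enumerate}
If $u=v$, then $x\in X_u\cap A_i$. Otherwise, the predecessor of $u$ has a level $j>i$, and by (ii) its set lies in $A_{j-1}\subseteq A_i$. So $X_u$ meets $A_i$ in both cases.

Put $F=f_{i-1}(x)$, and note that $A_i\subseteq B(x,F/20)$. If $z$ has level $i$ and $X_z$ meets $A_{i-1}$, then \eqref{eq:size} gives $f_{i-1}(x_z)\le1.1F+r_z\le1.1F+\eps f_{i-1}(x_z)$. Hence
\begin{equation}\label{eq:step}
f_{i-1}(x_z)\le2F\quad\text{and}\quad r_z\le2\eps F.
\end{equation}
Let $Q_j=B(x,F/20+(24+2j)\eps F)$. By the choice of $\eps$, we have $Q_j\subseteq A_{i-1}$ for $0\le j\le\rho$. If $u$ belongs to a cluster $C$, then \eqref{eq:cluster} and \eqref{eq:step}, both applied to $u$, give $U_C\subseteq Q_0$. This proves (i), and also (ii) for small vertices. Whether or not $u$ is small, the set of the first large vertex of level $i$ on $P$ meets $Q_0$. By \eqref{eq:step} and induction on $j$, the set of the $j$th such vertex meets $Q_{j-1}$ and lies in $Q_j$. This proves (ii).

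\medskip\noindent\emph{Step 5: Counting.}
Fix $1\le i\le\ell(v)$, and put $F=f_{i-1}(x)>0$. Let $z\in R_D(v)$ be large and of level $i$. By (ii), $X_z\subseteq A_{i-1}$, so $r_z\ge\eps^2f_{i-1}(x_z)\ge0.9\eps^2F$. By \eqref{eq:pack}, there are at most $b$ such vertices.

Call a small vertex an \emph{entry} if it is the first vertex of level $i$ on some directed path from $v$. Every small vertex of level $i$ in $R_D(v)$ is reachable from an entry inside its cluster. Let $u$ be an entry with cluster $C$. By (i), each $y\in A_i$ satisfies
\[
\dist(y,X_u)\le f_i(x)/5\le f_i(y)/2,
\]
since $f_i(y)\ge0.9f_i(x)$. Thus $u\in E_i(y)$ for all $y\in A_i$. Taking $y=x$ shows that there are at most $b$ entries, and the definition of $\omega$ gives $\omega(u)\ge\mu(A_i)$. By (i) and \eqref{eq:omega}, we also have $\omega(C)\le b\,\mu(A_{i-1})$. So $u$ reaches at most $b'\log(2b\,\mu(A_{i-1})/\mu(A_i))$ vertices inside $C$.

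Summing over the levels and using \eqref{eq:levels}, we conclude that
\begin{align*}
|R_D(v)|&\le\sum_{i=1}^{\ell(v)}\Bigl(b+bb'\log(2b)+bb'\log\frac{\mu(A_{i-1})}{\mu(A_i)}\Bigr)\\
&\le\ell(v)\bigl(b+bb'\log(2b)\bigr)+bb'\log\frac1{w(v)}
\ \le\ \bigl(b+bb'\log(4b)\bigr)\log\frac2{w(v)}.
\end{align*}
The coefficient is $(2\rho)^{O(d)}$.
\end{proof}

\subsection{Planar Graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
Every $n$-vertex planar graph $G$ satisfies $\chiStable(G)\le\reach(G)=O(\log n)$.
\end{theorem}
\begin{proof}
Take the discs from Theorem~\ref{thm:koebe}. A disc of diameter at least $r$ that meets $B(x,r)$ contains a disc of diameter $r$ lying in $B(x,2r)$. Comparing areas, there are at most $16$ such discs. The representation thus has density $16$, and Theorem~\ref{thm:density} and \eqref{eq:biased} apply.
\end{proof}

Together with Theorem~\ref{thm:koy}(d), this shows that the maximum of $\chiStable$ over $n$-vertex planar graphs is $\Theta(\log n)$.

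\subsection{Excluded Minors and Subdivisions}\label{sec:minor}
Let $q$ be a positive integer. A graph $G$ is \emph{$q$-near-embeddable} if there is a set $A$ of at most $q$ vertices such that $G-A=G_0\cup G_1\cup\dots\cup G_p$, where $p\le q$ and the following conditions hold.
\begin{itemize}
\item The graph $G_0$ is embedded in a closed connected surface $\Sigma$ of Euler genus at most $q$.
\item The graphs $G_1,\dots,G_p$, called \emph{vortices}, are pairwise disjoint. They are associated with pairwise disjoint closed discs $\Lambda_1,\dots,\Lambda_p\subseteq\Sigma$.
\item For each $j\in[p]$, the drawing of $G_0$ meets $\Lambda_j$ exactly in the vertices $z_1,\dots,z_m$ that $G_0$ shares with $G_j$, and these lie on the boundary of $\Lambda_j$ in this order. Moreover, $G_j$ has a path decomposition $(W_1,\dots,W_m)$ with $z_i\in W_i$ and $|W_i|\le q$.
\end{itemize}
We need the structure theorem of \citet{rs} with polynomial bounds.

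\begin{theorem}[{\citealp[Theorem~1.1]{gsw}}]\label{thm:gmst}
Every $K_h$-minor-free graph has a tree decomposition whose torsos are $q$-near-embeddable, where $q=h^{O(1)}$.
\end{theorem}

The cited statement uses clique-sums and surfaces in which $K_h$ does not embed. Such surfaces have Euler genus $O(h^2)$.

To orient a near-embeddable graph, we cut the surface open along shortest paths. We then represent each vortex vertex by an arc of a circle.

\begin{proposition}\label{prop:near}
Every $q$-near-embeddable graph is $q^{O(1)}$-biased.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic}, we may assume that $A=\emptyset$. We discard empty vortices.

\medskip\noindent\emph{Step 1: Cutting the surface.}
Extend $G_0$ to an embedded multigraph $M$ as follows. For each vortex, add the boundary arcs of $\Lambda_j$ between cyclically consecutive vertices $z_i$ as edges. Also add a \emph{hub} inside $\Lambda_j$, joined by a \emph{spoke} to each $z_i$. Then add edges outside these discs until every face is an open disc. In particular, $M$ is connected. Fix a breadth-first spanning tree $T$ of $M$, and let \emph{layer $i$} be the set of vertices at distance $i$ from its root.

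We use the tree--cotree construction \citep{eppstein}. The duals of the edges outside $T$ contain a spanning tree $T^*$ of the dual of $M$. By Euler's formula, the set $L$ of edges used by neither tree has size equal to the Euler genus, so $|L|\le q$. The complement of $T\cup L$ in $\Sigma$ consists of the faces glued along $T^*$, and is therefore an open disc. Repeatedly delete non-root vertices of degree one from $T\cup L$, and call the result $K$. Then $\Sigma\setminus K$ is still an open disc. Every vertex of $K$ is the root or lies on the path in $T$ from the root to an end of an edge of $L$. Hence $K$ has at most $2q$ vertices in each layer.

In each vortex, call an index $i$ \emph{cut} if $z_i\in V(K)$. The neighbors of the hub lie in three layers, so at most $6q$ indices are cut. A \emph{run} is a maximal interval of $[m]$ with no cut index. In total, the vortices have at most $7q^2$ runs. Let $A'$ be the union, over all vortices, of the bags $W_i$ with cut indices. Then $|A'|\le6q^3$, and the bags containing any vortex vertex outside $A'$ all belong to one run. Put
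\[
Z=\bigl(V(K)\cap V(G_0)\bigr)\setminus A',\qquad G'=G-A'-Z.
\]
No vertex of $Z$ belongs to a vortex, and no vertex of $G'$ belongs to $K$.

\medskip\noindent\emph{Step 2: A representation of $G'$.}
The graph $G_0-V(K)$ is drawn in the open disc $\Sigma\setminus K$. For each run $I$, add a new vertex $o_I$ adjacent to the vertices $z_i$ with $i\in I$, in order. We draw this star in the sector of $\Lambda_j$ spanned by the spokes of $I$, avoiding the hub and meeting the boundary of $\Lambda_j$ only at its leaves. The star avoids $K$, because $K$ meets the interior of $\Lambda_j$ only in the hub and in spokes with cut indices. We obtain a plane graph. Let $(O_v)$ be its discs from Theorem~\ref{thm:koebe}, and let $S_I$ be the circle bounding $O_{o_I}$.

On $S_I$, choose closed arcs $\gamma_i$ for $i\in I$, of positive length and with disjoint interiors. We require that $\gamma_i$ contains the point of tangency with $O_{z_i}$, and that arcs with consecutive indices share an end. For a vortex vertex $v$ of $G'$, the set $Y_v=\bigcup_{i:\,v\in W_i}\gamma_i$ is an arc of a single circle $S_I$.

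For $v\in V(G')$, let $X_v$ be $O_v$, $Y_v$, or $O_v\cup Y_v$, according to whether $v$ lies only in $G_0$, only in a vortex, or in both. In the last case the two parts meet, since $z_i\in W_i$. The ends of an edge of $G_0$ have tangent discs, and the ends of a vortex edge share an arc $\gamma_i$. So adjacent vertices of $G'$ have intersecting sets.

To bound the density, suppose that $X_v$ has diameter at least $r$ and meets $B(x,r)$. Then one of its parts has diameter at least $r/2$ and meets $B(x,3r/2)$. Indeed, if a part that meets $B(x,r)$ has diameter less than $r/2$, then the other part qualifies.
\begin{itemize}
\item If this part is a disc, it contains a disc of diameter $r/2$ inside $B(x,2r)$. By area, this happens for at most $64$ vertices.
\item If this part is an arc of $S_I$, it contains an arc of length $r/2$ inside $B(x,2r)$. The set $S_I\cap B(x,2r)$ lies on the boundary of a convex subset of $B(x,2r)$, so it has length at most $4\pi r$. All but finitely many of its points lie in at most $q$ arcs $Y_v$. This case therefore occurs for at most $8\pi q$ vertices per run.
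\end{itemize}
Since $64+56\pi q^3\le240q^3$, the representation has density $240q^3$. By Theorem~\ref{thm:density}, $G'$ is $c$-biased for some $c=q^{O(1)}$.

\medskip\noindent\emph{Step 3: Restoring the deleted vertices.}
Given weights on $G-A'$, orient $G'$ for the restricted weights, and direct all edges between $G'$ and $Z$ into $Z$. In $G[Z]$, direct edges between layers from the odd layer to the even layer, and orient each layer acyclically. The result is acyclic, and a directed path in $G[Z]$ changes layer at most once. So a vertex of $Z$ reaches at most $6q$ vertices.

All edges of $G$ incident with $Z$ belong to $M$. Hence a vertex of $G'$ with a neighbor in $Z$ lies in some layer $i$, and its neighbors in $Z$ reach only vertices of $Z$ in layers $i-2,\dots,i+2$. There are at most $10q$ of these. Thus each reachable set of $G'$ grows by a factor of at most $10q+1$, and $G-A'$ is $(10q+1)c$-biased. Lemma~\ref{lem:basic} restores $A'$.
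\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:minor}
Every $K_h$-minor-free graph $G$ is $h^{O(1)}$-biased. In particular,
\[
\chiStable(G)\le\reach(G)\le h^{O(1)}\log n.
\]
\end{theorem}
\begin{proof}
Take the decomposition from Theorem~\ref{thm:gmst}. By Proposition~\ref{prop:near}, its torsos are $c$-biased for some $c=h^{O(1)}$, and hence so are the graphs induced by its bags. If two adjacent bags share $a\ge1$ vertices, then a torso contains $K_a$. Lemma~\ref{lem:basic} and \eqref{eq:biased} give $a=\reach(K_a)\le c\log(2a)\le2c\sqrt a$. So the adhesion is at most $4c^2$, and Lemma~\ref{lem:glue} completes the proof.
\end{proof}

For subdivisions, we use the structure theorem of \citet{grohe} in the following form.

\begin{theorem}[{\citealp[Theorem~4]{erde}}]\label{thm:ew}
A graph with no subdivision of $K_h$ has a tree decomposition of adhesion less than $h^2$ in which every torso either has no $K_{2h^2}$ minor or has fewer than $h^2$ vertices of degree at least $2h^4$.
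\end{theorem}

\begin{theorem}\label{thm:topminor}
If $G$ contains no subdivision of $K_h$, then $\chiStable(G)\le\reach(G)\le2^{O(h^4)}\log n$.
\end{theorem}
\begin{proof}
In Theorem~\ref{thm:ew}, torsos of the first kind are $h^{O(1)}$-biased by Theorem~\ref{thm:minor}. Torsos of the second kind are $(2^{2h^4}+h^2)$-biased by Theorem~\ref{thm:koy}(b) and Lemma~\ref{lem:basic}. Now apply Lemma~\ref{lem:glue} and \eqref{eq:biased}.
\end{proof}

For every fixed $h\ge3$, trees show that the dependence on $n$ in Theorems~\ref{thm:minor} and~\ref{thm:topminor} is optimal.

\subsection{Lower Bound in Terms of Maximum Degree}\label{sec:degree}
The general lower bound of \citet{koy} is the Grundy number, which never exceeds $\Delta+1$. They also exhibit a cubic graph that needs five colors. We show that the worst case grows faster than every polynomial in $\Delta$.

Let $H_s$ be the line graph of the $s$-dimensional hypercube. Its vertices, which we call \emph{agents}, are the pairs $\{z,z+e_i\}$, where $z\in\mathbb F_2^s$ and $e_i$ is a unit vector. Two agents are adjacent when they share a point. Thus $H_s$ has $s2^{s-1}$ vertices and is $(2s-2)$-regular. In the proof, each color defines a height function on the cube, and agents prefer the colors under which they lie low.

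\begin{theorem}\label{thm:degree}
For all sufficiently large $s$, we have $\chiStable(H_s)>2^{\lfloor\sqrt{s/320}\rfloor}$.
\end{theorem}
\begin{proof}
Put $m=\lfloor\sqrt{s/320}\rfloor$, $k=2^m$, $d=8m$, and $t=5m$. For large $s$ we have $s\le k$. For each color $a\in[k]$, choose a map $\tau_a\colon[s]\to[d]$ and a vector $y_a\in\mathbb F_2^d$, all uniformly and independently. Define
\[
\pi_a(z)=y_a+\sum_{i=1}^s z_i\,e_{\tau_a(i)}\in\mathbb F_2^d,
\]
and let the \emph{height} $\eta_a(z)$ be the number of ones in $\pi_a(z)$. Then $\eta_a(z+e_i)=\eta_a(z)\pm1$. We say that direction $i$ \emph{ascends} for $a$ at $z$ if the sign is positive. This happens exactly when coordinate $\tau_a(i)$ of $\pi_a(z)$ is zero. Call $z$ \emph{bad} if there are $t$ directions and $t$ colors such that each of these directions ascends at $z$ for each of these colors.

Fix $z$. The vectors $\pi_a(z)$ are uniform, and they are jointly independent of the maps $\tau_a$. By Hoeffding's inequality, the probability that some $\eta_a(z)$ is less than $d/4$ is at most $ke^{-d/8}=(2/e)^m$. Condition on values of the vectors $\pi_a(z)$ for which this does not happen. The events that $i$ ascends for $a$ at $z$ are then independent, and each has probability at most $3/4$. Hence
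\[
\Pr[z\text{ is bad}]\le(2/e)^m+\bigl(sk(3/4)^t\bigr)^t\le(2/e)^m+(243/256)^{mt}\le1/4
\]
for large $s$. We fix the random choices so that at most a quarter of all points are bad.

The \emph{score} of color $a$ for the agent $\{z,z'\}$ is $\eta_a(z)+\eta_a(z')$. Each agent ranks $[k]$ so that lower scores are preferred. Ties and colors beyond $k$ are ordered arbitrarily. Suppose that this profile has a stable $k$-coloring. Charge each agent to the one of its two points that has smaller height for the color the agent receives.

Fix a point $z$ that is not bad and a value $j\in\{0,\dots,d-1\}$. Consider the agents charged to $z$ whose color $a$ has $\eta_a(z)=j$. They form a clique, so their colors are distinct. By stability, we can list them so that none envies a later one. Each of them gives its own color the score $2j+1$. Let $\{z,z+e_i\}$ be one of them, and let $a$ be the color of a later one. If $i$ did not ascend for $a$ at $z$, the earlier agent would give $a$ the score $2j-1$ and would envy the later one. So $i$ ascends for $a$. If the list had at least $2t$ agents, then the first $t$ directions and the last $t$ colors would make $z$ bad. The list therefore has fewer than $2t$ agents.

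Thus a point that is not bad receives fewer than $2td=80m^2$ charges, while a bad point receives at most $s$. Counting all agents gives
\[
s2^{s-1}<2^s\cdot80m^2+2^s\cdot s/4.
\]
This means that $s<320m^2$, contrary to the choice of $m$.
\end{proof}

Hence maximum degree $\Delta$ can force $2^{\Omega(\sqrt\Delta)}$ colors. Moreover, $H_s$ contains no subdivision of $K_{2s}$ and has $\log n\le2s$. The coefficient of $\log n$ in Theorem~\ref{thm:topminor} must therefore be at least $2^{\Omega(\sqrt h)}$.

\section{Algorithms and Complexity}\label{sec:algorithms}
Here the input is a graph together with each vertex's ranking of $[n]$. \citet[Theorem~4.3]{koy} find a stable $k$-coloring with the least possible $k$ in time $2^{O(t^2)}n^{O(1)}$, where $t$ is the treewidth. Their dynamic program stores a reachability relation on each bag. It suffices to store a linear order instead, as \citet{bonamy} do for directed feedback vertex set.

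\begin{theorem}\label{thm:fpt}
Given a graph of treewidth $t$ and a preference profile, a stable $k$-coloring with the least possible $k$ can be computed in time $2^{O(t\log t)}n^{O(1)}$.
\end{theorem}
\begin{proof}
In time $2^{O(t)}n^{O(1)}$, compute a tree decomposition with at most $n$ nodes and bags of size at most $b=2t+2$ \citep{korhonen}, and root it. Fix $k$. A \emph{state} of a node $x$ is a $k$-coloring of $G[V_x]$ together with a linear order of $V_x$ in which no vertex envies a later one. States of adjacent nodes are \emph{compatible} if their colorings and orders agree on the common vertices.

A stable $k$-coloring exists if and only if the nodes can be given states that are compatible along every tree edge. Indeed, a stable coloring has an order of $V$ in which no vertex envies a later one, and we can restrict both to the bags. Conversely, compatible states define a $k$-coloring of $G$. Process the bags from the root downward. Each new bag meets the earlier bags only within its parent, and two linear orders that agree on their common elements have a common extension. We thus obtain an order of $V$ that extends all the bag orders. Every edge lies in a bag, so no vertex envies a later one, and the coloring is stable.

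Each node has at most $N=k^b\,b!$ states. Working upward from the leaves, keep a state if every child has a kept state compatible with it. This finds compatible states, when they exist, in time $N^2n^{O(1)}$. We try $k=1,2,\dots$ in turn. By Theorem~\ref{thm:koy}(a) and (c), we succeed at some $k\le\min\{n,(t+1)\log(4n)\}$. The inequality $y^b\le b!\,e^y$ with $y=\ln(4n)$ gives $(\log(4n))^b\le2^b\,b!\cdot4n$. Hence $N=(t+2)^{O(t+1)}n$, as required.
\end{proof}

When all vertices have the same ranking, every coloring is stable, so the problem includes computing the chromatic number \citep{koy}. Theorem~\ref{thm:fpt} matches the standard dependence on treewidth for that special case. By a result of \citet{molter} on the chromatic number, no deterministic algorithm runs in time $2^{O(t)}n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

\section{Conclusion}
We showed that the worst-case stable chromatic number is $\Theta(\log n)$ for planar graphs, and for graphs that exclude a fixed clique on at least three vertices as a minor or subdivision. Our constants are large, and a planar bound with a small constant would be of interest. For maximum degree $\Delta$, the worst case lies between $2^{\Omega(\sqrt\Delta)}$ and $2^\Delta$, and we do not know the correct exponent. We also do not know whether $O(\log n)$ colors suffice in every class of bounded expansion.

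\end{document}
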